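\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Range of Validity of the Exponential Escape Law\\ of the H\'enon-Heiles System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Particles with energy $\Delta E$ above the threshold of the H\'enon-Heiles potential are predicted to escape exponentially at the rate $4\Delta E/3$. The prediction rests on an ergodic assumption. We drop the assumption and let the velocity turn at random with an intensity $\nu\ge0$, which changes neither the energy nor the Liouville measure. We prove that the predicted law becomes exact as $\Delta E\to0$ if and only if $\Delta E\ll\nu\ll1$. The law is therefore false for the unperturbed system, while a noise that vanishes almost linearly in $\Delta E$ makes it true. For $\Delta E\ln(1/\Delta E)\ll\nu\ll1$ the rate is correct uniformly for all times. The sharp lower end of the range comes from a self-similar hyperbolic orbit, which removes the logarithm of two-dimensional diffusion.
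\end{abstract}

\maketitle

\section{Introduction and model}

Zhao and Du \cite{ZD} studied the escape of particles from the H\'enon-Heiles potential just above threshold. In analogy with chaotic billiards \cite{BB}, they assumed ergodic motion in the well and arrived at an exponential law whose rate is flux over volume. They confirmed this rate by fitting the first ten percent of simulated escapes. Fern\'andez et al.\ \cite{FLSS} carried the argument over to the relativistic system. However, regular islands are seen numerically above threshold \cite{FLSS,BBS}, and without a statistical assumption the flux does not determine the decay curve \cite{EWW}. Simulations show that weak additive noise produces exponential tails \cite{SS,AE}. Relaxation of closed conservative flows under weak noise has been proved \cite{BL}, and the idea that a flux formula needs an intermediate coupling to the surroundings goes back to Kramers \cite{Kramers}. We know of no proof of the escape law on its own time scale, with or without noise.

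The Hamiltonian is
\begin{equation}
H=\tfrac12|p|^2+U(q),\qquad U(x,y)=\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3 .
\end{equation}
We write $\ep=\Delta E=E-\frac16>0$. The saddles are $P_1=(0,1)$ and $P_{2,3}=(\mp\frac{\sqrt3}2,-\frac12)$. Let $\rho(q)=\min_j(1-q\cdot P_j)$. As in Ref.~\cite{ZD}, the well is the region $U\le E$, $\rho>0$, and the escape time $T$ is the first time at which $\rho=0$. The area $S$ of the well tends to the area $3\sqrt3/4$ of the triangle $P_1P_2P_3$. Let $N(t)$ be the surviving fraction of a microcanonical ensemble in the well. The prediction is
\begin{equation}\label{law}
N(t)=e^{-\alpha t},\qquad \alpha=\frac{\sqrt3\,\ep}{S}=\Big(\frac43+o(1)\Big)\ep .
\end{equation}

We let the momentum of each particle turn through a random angle $\vartheta(t)=\sqrt{2\nu}\,W(t)$, where $W$ is a Brownian motion. With $\mathcal R$ denoting rotation, the equations of motion in the pathwise form of Ref.~\cite{Suss} are
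\begin{equation}\label{eom}
\dot q=p=\mathcal R(\vartheta)\tilde p,\qquad \dot{\tilde p}=-\mathcal R(-\vartheta)\nabla U .
\end{equation}
Adding a constant to $\vartheta$ only redefines $\tilde p$. For every noise path the energy and the phase volume are conserved, so the rate in Eq.~(\ref{law}) does not involve $\nu$. The case $\nu=0$ is the original system.

Our aim is to determine exactly when Eq.~(\ref{law}) is true. We let $\nu$ depend on $\ep$ and take $\ep\to0$. The notation $A\ll B$ means $A/B\to0$, and $C$ denotes constants independent of $\ep$ and $\nu$.

\medskip\noindent\textbf{Theorem 1.} \emph{$\sup_{t\ge0}|N(t)-e^{-4\ep t/3}|\to0$ if and only if $\ep\ll\nu\ll1$.}

\medskip\noindent\textbf{Theorem 2.} \emph{If $\ep\ln(1/\ep)\ll\nu\ll1$, then}
\[
N(t)=\exp\big[-\big(\tfrac43+o(1)\big)\ep t\big],
\]
\emph{with $o(1)$ uniform in $0<t<\infty$. In particular the mean escape time is asymptotic to $3/(4\ep)$. Also, $\alpha T$ tends in law to a unit exponential variable, uniformly over all starting points at least a fixed distance from the saddles.}

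\medskip\noindent\textbf{Theorem 3.} \emph{For each $K\ge1$ there is $\beta>0$ with the following property. If $\ep$ is small and either $0\le\nu\le K\ep$ or $\nu\ge1/K$, then $N(t)\ge1-(1-\beta)\alpha t$ for all $t\ge\ln^4(1/\ep)$.}

\section{An exact escape rate formula}

We first turn the flux argument into an identity. Let $M$ be the part of the energy surface over the well, and let $\theta$ be the direction of $p$. The Liouville measure is $dm=dx\,dy\,d\theta$, and the initial distribution is $\mu=m/(2\pi S)$. The generator of Eq.~(\ref{eom}) is
\[
\mathcal L=X+\nu Y^2,
\]
where $X$ is the Hamiltonian vector field and $Y=p_x\partial_{p_y}-p_y\partial_{p_x}=\partial_\theta$. Both fields preserve $m$.

By symmetry we use coordinates adapted to $P_1$, namely $\eta=1-y$ and $v=\dot\eta=-p_y$. The energy relation and the forces are
\begin{gather}
p_x^2+v^2+(3-2\eta)x^2=2\ep+\eta^2-\tfrac23\eta^3,\label{en}\\
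-\partial_\eta U=\eta(1-\eta)+x^2,\qquad -\partial_xU=-(3-2\eta)x .\label{force}
\end{gather}
In the sector $|x|\le\sqrt3y$ we have $\rho=\eta\le1$ and
\begin{equation}\label{size}
|x|+|p|+|\nabla U|\le C(\eta+\sqrt\ep).
\end{equation}

For $s>0$ define $u(z)=\mathbb E_z e^{-sT}$, where $z\in M$ is the starting point. Then $0\le u\le1$, and $\mathcal Lu=su$ in the sense of distributions. The fields $X,Y,[X,Y]$ are independent where $p\ne0$, with determinant $\pm|p|^2$. Where $p=0$, the fields $X,[X,Y],[X,[X,Y]]$ are independent because $\nabla U\neq0$. Hence $u$ is smooth for $\nu>0$ by H\"ormander's theorem \cite{Hor}.

Let $\chi$ be a smooth increasing function of $\rho/d$ that vanishes near $\rho=0$ and equals one for $\rho\ge d$. Since $Y\chi=0$,
\[
s\int\chi u\,dm=-\int u\,X\chi\,dm .
\]
Now let $d\to0$ at fixed $\ep$ and $\nu$. We have $|v|\,dm=d\eta\,dx\,dp_x$. The positive and negative parts of $X\chi\,dm$ therefore each become the area measure on three ellipses
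\[
Q\equiv3x^2+p_x^2\le2\ep ,
\]
of total area $\Phi=2\sqrt3\pi\ep=2\pi S\alpha$. On the negative part the particle is moving outward and $u\to1$. We call the particles of the positive part \emph{entering}, and denote the limit of their average by $\langle u\rangle_{\rm in}$. This gives
\begin{equation}\label{bal}
s\int u\,d\mu=\alpha\big(1-\langle u\rangle_{\rm in}\big).
\end{equation}
By Eq.~(\ref{en}), the entering particles with $v<\delta\sqrt\ep$ carry the fraction $\delta^2/2$ of the flux.

For $\nu>0$ we can also multiply $\mathcal Lu=su$ by $\chi u$. We get $\nu\int\chi(Yu)^2dm\le-\frac12\int u^2X\chi\,dm$, so
\begin{equation}\label{dir}
\|Yu\|_2^2\le\frac{\Phi}{2\nu}\le\frac{C\ep}{\nu}.
\end{equation}

Since Eq.~(\ref{eom}) preserves volume, the distribution of the survivors is at most $\mu$ at every time. By the Markov property $N(t)-N(t+h)$ is nonincreasing in $t$, so $N$ is convex. Letting $s\to\infty$ in Eq.~(\ref{bal}) then gives $|N'(t)|\le\alpha$.

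In Secs.~III--V we take $s=\sigma\alpha$ with $\sigma>0$ fixed. Suppose that there is a number $c$ such that
\begin{equation}\label{goal}
\int u\,d\mu=c+o(1),\qquad \langle u\rangle_{\rm in}=c+o(1).
\end{equation}
Then Eq.~(\ref{bal}) forces $c\to1/(1+\sigma)$, the Laplace transform of a unit exponential variable. By the continuity theorem $N(t)-e^{-\alpha t}\to0$, and the convergence is uniform because $N$ is monotone. Thus we have to show that an entering particle has the same prospects as a typical one.

\section{Two local estimates}

In this section $\ep\ll\nu\ll1$. Consider a flow box $\mathcal B=\{|\tau|<3b,\ |\xi|<3b\}$, with $\xi\in\mathbb R^2$ and $b\le\frac12$, in which the speed is bounded below. There
\[
X=\partial_\tau,\qquad Y=V\cdot\nabla_\xi+V_0\partial_\tau,
\]
and $|\det(V,\partial_\tau V)|$ is bounded below. The constants in the next lemma depend only on $b$, on this bound, and on finitely many derivatives of $V$ and $V_0$.

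\medskip\noindent\textbf{Lemma 1.} \emph{(a) For a vector field $g$ compactly supported in $\mathcal B$,}
\[
\Big|\int u\dv g\Big|\le C\big(\|g\|_2+\|\partial_\tau g\|_2+\nu\|g\|_{H^2}\big)\|Yu\|_{L^2(\mathcal B)}+Cs\|g\|_{W^{1,1}} .
\]
\emph{(b) $|\partial_\tau u|+\sqrt\nu\,|\nabla_\xi u|\le C$ for $|\tau|,|\xi|\le2b$.}

\noindent\emph{(c) On the inner box $|\tau|,|\xi|\le b$, the oscillation of $u$ is at most $C\Theta^{1/6}$, where}
\[
\Theta=\sqrt{\ln(1/\nu)}\,\|Yu\|_{L^2(\mathcal B)}+s\ln(1/\nu).
\]

\emph{Proof.} (a) Write $g=A_1Y+A_2[X,Y]+A_3X$, where the $A_j$ are linear in $g$ with smooth coefficients. Let a star denote the formal adjoint, and put $A_4=A_3-Y^*A_2$. Integrating by parts and using $Xu=su-\nu Y(Yu)$, we find
\[
-\int u\dv g=\int\big(A_1+X^*A_2-\nu Y^*A_4\big)\,Yu+s\int A_4u .
\]
This proves (a).

(b) Near a point $(\tau_1,\xi_1)$ put $\xi=\xi_1+\sqrt\nu\,\hat\xi$. The equation becomes
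\begin{equation}\label{resc}
(\partial_\tau+\hat Y^2-s)u=0,\qquad \hat Y=V\cdot\nabla_{\hat\xi}+\sqrt\nu\,V_0\partial_\tau .
\end{equation}
All derivatives of the coefficients are bounded uniformly in $\nu$, and the determinant of $\partial_\tau,\hat Y,[\partial_\tau,\hat Y]$ is still $\det(V,\partial_\tau V)$. The interior hypoelliptic estimate \cite{Hor,Kohn} bounds the first derivatives of a solution by $C\sup|u|$. Its constant depends only on the box, on finitely many derivatives of the coefficients, and on the lower bound for the determinant. This proves (b).

(c) Let $B_r(\tau)$ and $\varphi_r(\xi)$ be smooth nonnegative radial bumps of unit mass and radius $r$. Fix $(\tau_0,\xi_0)$ in the inner box, take $0<\delta\le b$, and set $r=\delta\sqrt\nu$. The radial field $g_1$ with $\dv g_1=\varphi_r-\varphi_b$ vanishes for $|\xi|\ge b$ and obeys $|\nabla^jg_1|\le C(r+|\xi|)^{-1-j}$. Hence
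\[
\|g_1\|_2^2+\|\nabla g_1\|_1\le C\ln(1/r),\qquad \nu\|g_1\|_{H^2}\le C\delta^{-2}.
\]
Take $g$ with components
\begin{align*}
g_\xi&=B_\delta(\tau-\tau_0)\Big[g_1(\xi-\xi_0)-\xi_0\int_0^1\varphi_b(\xi-t\xi_0)\,dt\Big],\\
g_\tau&=\varphi_b(\xi)\int_{-\infty}^\tau[B_\delta(t-\tau_0)-B_b(t)]\,dt .
\end{align*}
Then $\dv g=B_\delta(\tau-\tau_0)\varphi_r(\xi-\xi_0)-B_b(\tau)\varphi_b(\xi)$. By (a), the averages of $u$ over these two bumps differ by at most $C\delta^{-5}\Theta$. By (b), the first average is within $C\delta$ of $u(\tau_0,\xi_0)$. The second does not depend on the point. Choose $\delta=\Theta^{1/6}$; if this exceeds $b$ there is nothing to prove. $\square$

The second lemma describes the motion near an opening. Put $w=v+\eta/2$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $R\le\min(\frac14,\sqrt\ep/\nu)$, and let a particle start with $0<\eta<R$. The following hold uniformly in the starting point.}

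\noindent\emph{(a) Fix $\delta>0$ and suppose $w\ge\delta\sqrt\ep$ initially. With probability $1-o(1)$, the particle reaches $\eta=R$ without escaping, within the time $t_1=5\ln(1/\nu)$, and with $\int(\eta+v^2)\,dt\le C$.}

\noindent\emph{(b) The time until the particle escapes or reaches $\eta=R$ is $o(1/\ep)$ in probability.}

\medskip
\emph{Proof.} (a) By Doob's inequality, $|\vartheta|\le\nu^{1/3}$ on $[0,t_1]$ with probability $1-o(1)$. Work on this event. Let $\tilde v=-\tilde p_y$ and $\tilde w=\tilde v+\eta/2$. As long as $\tilde w\ge\delta\sqrt\ep$ and $0\le\eta\le\frac14$, Eqs.~(\ref{eom}), (\ref{force}) and (\ref{size}) give
\[
\dot{\tilde w}\ge\tfrac12\tilde w+\tfrac12\eta-C\nu^{1/3}(\eta+\sqrt\ep)\ge\tfrac14(\tilde w+\eta).
\]
So $\tilde w$ grows at least like $e^{t/4}$. The particle cannot reach $\eta=0$, because there $\dot\eta\ge\tilde w-C\nu^{1/3}\sqrt\ep>0$. On the other hand $\tilde w\le C\sqrt\ep/\nu$ while $\eta\le R$. The level $R$ is therefore reached before $t_1$. The differential inequality also gives $\int\eta\,dt\le C$, and $v^2\le2\ep+\eta^2$.

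(b) Stop the particle when it escapes, reaches $\eta=R$, or has $w\ge\sqrt\ep$. Until then $\dot\eta<\sqrt\ep-\eta/2$, so $\eta\le3\sqrt\ep$ for $t\ge\ln(1/\ep)$. In this region the function
\[
\Psi=v^2-\eta^2+\eta v-\nu xp_x
\]
obeys $|\Psi|\le C\ep$. A direct calculation gives
\[
\mathcal L\Psi=v^2+\eta^2+(2v+\eta)(x^2-\eta^2)+\nu\big[p_x^2+(3-2\eta)x^2-2v^2-\eta v\big]+\nu^2xp_x .
\]
By Eq.~(\ref{en}) the square bracket is $2\ep+O(v^2+\eta^2)$. The third term is at least $-\frac12(v^2+\eta^2)-C\ep^2$. Hence
\[
\mathcal L\Psi\ge2\nu\ep-C\ep^2-C\nu^2\ep\ge\nu\ep .
\]
By Dynkin's formula the mean stopping time is at most $\ln(1/\ep)+C/\nu=o(1/\ep)$. Now apply (a) with $\delta=1$. $\square$

\section{The exponential law}

We prove Theorem 2. Set
\[
D=\sqrt{\ep\ln(1/\nu)/\nu},\qquad R_*=\min(\sqrt D,\ \sqrt\ep/\nu),\qquad G=\{z\in M:\rho\ge R_*\}.
\]
The hypothesis gives $D\to0$. It follows that $R_*\to0$, $D/R_*\to0$ and $R_*\gg\sqrt\ep$. Let $c$ be the value of $u$ at a point $z_0$ over the origin. We claim that
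\begin{equation}\label{const}
\sup_G|u-c|\to0 .
\end{equation}

Call a point \emph{fast} if $\rho\ge R_*/2$ and $|p|\ge k\rho$, where the constant $k\le\frac1{10}$ is chosen below. Around a fast point with $\rho=R$, divide displacements and momenta by $R$. Time and $\nu$ are unchanged. By Eq.~(\ref{size}), the potential becomes a cubic polynomial with bounded coefficients, up to an additive constant, and the speed lies between $k$ and $C$. Lemma 1 therefore applies with uniform constants. Since $m$ scales as $R^2$, Eq.~(\ref{dir}) gives $\Theta\le CD/R$.

Join a fast point to $z_0$ as follows. Move $x$ to zero at fixed $\eta$, which increases the speed. Then turn $\theta$, and move along the axis, where $|p|^2\ge\eta^2/3$. This path consists of fast points. In each dyadic range of $\rho$ it is covered by a bounded number of inner boxes. Summing Lemma 1(c) over the ranges gives $|u-c|\le C(D/R_*)^{1/6}$ at all fast points.

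At a point of $G$ that is not fast, Eq.~(\ref{en}) gives $x^2\ge\eta^2/10$. By Eq.~(\ref{force}) the force is then at least $\rho/10$. After a short fixed time $t_0$, with probability $1-o(1)$, the speed is at least $(t_0/10-Ct_0^2-k-o(1))\rho(0)$, while $\rho$ has changed by at most $Ct_0\rho(0)$. If $t_0$ is small and $k=t_0/60$, the new point is fast. The Markov property now proves Eq.~(\ref{const}).

By Lemma 2(a), an entering particle with $v\ge\delta\sqrt\ep$ reaches $G$ in a time $o(1/\alpha)$ with probability $1-o(1)$. Letting $\delta\to0$ after $\ep\to0$, we get $\langle u\rangle_{\rm in}=c+o(1)$. Also $\mu(G)\to1$. Thus Eq.~(\ref{goal}) holds, and $u\to1/(1+\sigma)$ uniformly on $G$. So $\alpha T$ is asymptotically a unit exponential variable, uniformly over starting points in $G$.

It remains to cover all times. Fix $h>0$. Combining the last statement with Lemma 2(b) gives two bounds. From any point of $M$, the probability of surviving a time $h/\alpha$ is at most $e^{-h}+o(1)$. From any point of $G$, the probability of visiting $G$ after the time $h/\alpha$ and before escaping is at least $e^{-h}-o(1)$. Iterating with the strong Markov property,
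\[
\mu(G)\big(e^{-h}-o(1)\big)^{\alpha t/h+1}\le N(t)\le\big(e^{-h}+o(1)\big)^{\alpha t/h-1},
\]
where $o(1)$ does not depend on $t$. As $h$ is arbitrary, $-\ln N(t)/(\alpha t)\to1$ uniformly for $\alpha t\ge h_1$, for any fixed $h_1>0$. For $\alpha t\le h_1$, convexity gives
\[
\frac{1-N(h_1/\alpha)}{h_1}\le\frac{1-N(t)}{\alpha t}\le1 .
\]
Letting $h_1\to0$ completes the proof of Theorem 2.

\section{The weakest noise}

We now prove the ``if'' part of Theorem 1. We may pass to subsequences, so by Theorem 2 we can assume $\ep\ll\nu\le\sqrt\ep$. The logarithm in Lemma 1(c) is that of diffusion in the two directions transverse to an orbit. It is now too large, and we use the dynamics to remove it.

By Eq.~(\ref{dir}), $Yu\to0$ in $L^2$. Hence $Xu=su-\nu Y(Yu)\to0$ as a distribution over the open triangle $P_1P_2P_3$. Any weak-$*$ limit of $u$ is annihilated by the threshold fields $X$, $Y$, $[X,Y]$, and so is a constant $c$. Along a subsequence, then, $\int u\,d\mu\to c$. We must show that $\langle u\rangle_{\rm in}\to c$.

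\medskip\noindent\emph{The return map.} At $\ep=0$ the orbit $x=0$, $\eta=\frac32\sech^2(t/2)$ is homoclinic to $P_1$. We use the known description of the motion near such a loop \cite{Lerman,MHO,GR}.

By Moser's theorem \cite{Moser} there are analytic canonical coordinates $(a_+,a_-,\xi)$ near the saddle, with $\xi\in\mathbb C$, in which $H$ depends only on $a_+a_-$ and $I=|\xi|^2/2$:
\[
H-\tfrac16=-a_+a_-+\sqrt3\,I+O\big((a_+a_-)^2+I^2\big).
\]
To first order $a_\pm=(\eta\pm v)/\sqrt2$ and $\xi=3^{1/4}x+i3^{-1/4}p_x$. Fix a small $a_0>0$. Let $\Sigma$ be the section $a_+=a_0$ of the energy surface, with area coordinate $\xi$.

The unperturbed flow along the loop takes $\Sigma$ to the section $a_-=a_0$ by an analytic map $A\xi+O(\ep+|\xi|^2)$. Up to rotations on both sides, $A$ is the transfer matrix of the variational equation
\[
\ddot x+\big[3-3\sech^2(t/2)\big]x=0 .
\]
This is scattering by a P\"oschl-Teller barrier \cite{LL}. Its singular values $\Lambda^{\pm1}$ satisfy
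\[
\Lambda-\Lambda^{-1}=\frac{2\cosh(\pi\sqrt{47}/2)}{\sinh(\pi\sqrt{48}/2)}>2e^{-0.12}>\frac32 .
\]
The same ratio governs the stability traces computed in Ref.~\cite{FMB}. We use only that $\Lambda>2$.

For $\ep\ll I\ll1$ the energy relation gives $a_+a_-=\sqrt3I\,[1+O(I+\ep/I)]>0$. The particle is turned back. It returns to $\Sigma$ after a time $[1+O(I)]\ln[a_0^2/(a_+a_-)]$, during which $\xi$ rotates with frequency $\sqrt3+O(I)$.

Let $F$ be the resulting area-preserving map of $\Sigma$. On annuli $|\xi|\asymp r$, rescaled to unit size, $F$ is within $O(r+\ep/r^2)$ in $C^3$ of a map $F_0$ independent of $\ep$. After a rotation and possibly a reflection, and with $\xi=e^{(\varrho+i\psi)/2}$, this map is
\begin{gather}
\varrho\mapsto\varrho+\ell(\psi),\qquad \psi\mapsto\Gamma(\psi)-2\sqrt3\,[\varrho+\ell(\psi)]+\text{const},\label{F0}\\
\ell(\psi)=\ln\big(\Lambda^2\cos^2\tfrac\psi2+\Lambda^{-2}\sin^2\tfrac\psi2\big),\qquad \Gamma(\psi)=\int_0^\psi e^{-\ell}.\nonumber
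\end{gather}
Put $\kappa=e^{\pi/(2\sqrt3)}$. Then $F_0$ is odd and $F_0(\kappa\xi)=-\kappa F_0(\xi)$, so $F_0^2$ commutes with multiplication by $\kappa$.

\medskip\noindent\emph{An outgoing hyperbolic orbit.} We look for a point with $F_0^2(\xi_*)=\kappa\xi_*$. Denote its angle and that of its image by $\psi_1$ and $\psi_2$. By Eq.~(\ref{F0}) it suffices to solve
\[
\ell(\psi_1)+\ell(\psi_2)=\pi/\sqrt3,\qquad \psi_2+\Gamma(\psi_2)-\psi_1-\Gamma(\psi_1)-2\sqrt3\,\ell(\psi_2)=0,
\]
since $\varrho$ can then be chosen to send $\psi_1$ to $\psi_2$.

On $[0,\pi]$ the function $\ell$ decreases from $2\ln\Lambda$ to $-2\ln\Lambda$. The first equation therefore defines an arc in $0\le\psi_1\le\psi_2<\pi$, from $\psi_1=0$ to $\psi_1=\psi_2$. At the second end, the left side of the second equation is $-\pi$. At the first end
\[
\ell(\psi_2)<\pi/\sqrt3-2\ln2<0.43<\ell(\pi/2),
\]
so $\psi_2>\pi/2>2\sqrt3\,\ell(\psi_2)$ and that left side is positive. Hence there is a solution with $0<\psi_1<\psi_2<\pi$.

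At both angles $\ell'<0$. In the coordinates $(\varrho,-\psi)$ each step has the derivative
\[
\begin{pmatrix}1&|\ell'|\\ 2\sqrt3&\ e^{-\ell}+2\sqrt3\,|\ell'|\end{pmatrix}.
\]
The product of the two matrices has positive entries, an upper left entry larger than one, and determinant $\kappa^{-2}$. It has one eigenvalue above $1$ and one in $(0,\kappa^{-2})$. Thus $\xi_*$ is a saddle of $\kappa^{-1}F_0^2$, and $DF_0^2(\xi_*)$ has one eigenvalue above $\kappa$ and one below $1/\kappa$.

Put $\mathcal F=F^2$ and fix a small $\bar r>0$. For the integers $j$ with $\sqrt\nu\le\kappa^j\le\bar r$, the maps $\kappa^{-j-1}\mathcal F(\kappa^j\,\cdot\,)$ are uniformly $C^1$-close to $\kappa^{-1}F_0^2$ near $\xi_*$. A sequence of maps close to a saddle has an orbit that stays near the saddle, with nearby stable and unstable directions and rates \cite{KH}. We obtain an orbit $\xi_0,\dots,\xi_{\bar n}$ of $\mathcal F$ with
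\[
r_n=|\xi_n|\asymp\kappa^n\sqrt\nu,\qquad r_{\bar n}\asymp\bar r .
\]
It carries uniformly transverse unit vectors $e_n^{\pm}$ such that
\begin{equation}\label{hyp}
|D\mathcal F^{\pm k}(\xi_n)\,e_n^\pm|\le C\kappa^{-k},\qquad 0\le k\le\min(n,\bar n-n).
\end{equation}

\medskip\noindent\emph{Averages along the orbit.} Take a fixed flow box around $\Sigma$, in which $dm=d\tau\,d^2\xi$. For a function $\varphi$ on $\Sigma$ define
\[
\mathcal A[\varphi]=\int u\,B_b(\tau)\varphi(\xi)\,dm .
\]
For a vector field $g$ on $\Sigma$, Lemma 1(a) gives
\begin{equation}\label{E1}
|\mathcal A[\dv g]|\le C\big(\|g\|_2+\nu\|g\|_{H^2}\big)\|Yu\|_2+Cs\|g\|_{W^{1,1}} .
\end{equation}
If $\varphi$ is supported where $|\xi|\asymp r$, with $\sqrt\nu/C\le r\le C\bar r$, we also have
\begin{equation}\label{E2}
|\mathcal A[\varphi]-\mathcal A[\varphi\circ F^{-1}]|\le C\nu\|\varphi\|_{H^1}\|Yu\|_2+Cs\ln(1/\nu)\|\varphi\|_1 .
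\end{equation}

To prove Eq.~(\ref{E2}), label the points of the unperturbed flow tube from $\Sigma$ to $\Sigma$ by their initial coordinate $\xi^{\rm in}$. This tube lies in $M$, because near the saddle $a_+a_-\asymp r^2$ implies $\eta\asymp a_++a_-$. Let $f$ equal $\varphi(\xi^{\rm in})$ on the tube, switched on and off at its two ends by the primitive of $B_b$. Then $Xf=B_b(\varphi-\varphi\circ F^{-1})$, and
\[
\int u\,Xf\,dm=-s\int uf\,dm-\nu\int Yu\,Yf\,dm .
\]
The return time is at most $C\ln(1/\nu)$, which bounds the first term. For the second it suffices to show that $\int|Y\xi^{\rm in}|^2dt\le C$ along each orbit. This is clear away from the saddle.

Near the saddle $|Y|\le C(a_++a_-)$, since $Y$ vanishes at the equilibrium. While $a_-\ge a_+$ we have $a_-\ge r/C$. The coordinate with which the orbit crossed $a_-=a_0$ is the current $\xi$ rotated through the angle $[\sqrt3+O(I)]\ln(a_0/a_-)$, and this function has a bounded gradient. So $|Y\xi^{\rm in}|\le Ca_-$. While $a_+\ge a_-$, the same argument applies to $F(\xi^{\rm in})$, and $DF^{-1}$ is bounded. So $|Y\xi^{\rm in}|\le Ca_+$. Both bounds are square integrable in time, which proves Eq.~(\ref{E2}).

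We now use a quantitative form of Hopf's argument: differences along a contracting direction are compared after they have been contracted. By the scaled $C^3$ bounds on $F$, there is a constant $C_1$ such that
\[
|\nabla^i\mathcal F^{\pm k}|\le CC_1^kr_n^{1-i},\qquad i=1,2,3,
\]
on the disc of radius $r_nC_1^{-k}/C$ about $\xi_n$, for $k$ as in Eq.~(\ref{hyp}). Put
\[
k_n=\lfloor\omega\min(n,\bar n-n)\rfloor,\qquad \delta_n=c_1r_n(\kappa C_1)^{-k_n},
\]
with small constants $\omega$ and $c_1$. Let $\phi_n=\varphi_{\delta_n}(\xi-\xi_n)$.

The function $\phi_{n-1}\circ\mathcal F^{-1}-\phi_n$ has zero mean and is supported within $C\delta_n$ of $\xi_n$. Integrating successively along $e_n^+$ and $e_n^-$, we can write it as
\[
\dv(g^+e_n^+)+\dv(g^-e_n^-),\qquad |\nabla^ig^\pm|\le C\delta_n^{-1-i}\quad(i\le2),
\]
with $g^\pm$ supported within $C\delta_n$ of $\xi_n$. Push the field $g^\pm e_n^\pm$ forward by $\mathcal F^{\pm k_n}$. This commutes with the divergence, because $\mathcal F$ preserves area.

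By Eq.~(\ref{hyp}) and the choice of $\delta_n$, we have $|D\mathcal F^{\pm k_n}e_n^\pm|\le C\kappa^{-k_n}$ on the whole support. The pushed field therefore has $L^2$ norm at most $C\kappa^{-k_n}$. At every stage of the pushing, its $H^2$ norm is at most $CC_2^{k_n}r_n^{-2}$ and its $W^{1,1}$ norm is at most $CC_2^{k_n}$, with $C_2$ independent of $\omega$. Apply Eq.~(\ref{E2}) to $\phi_{n-1}$ and to each step of the pushing, and Eq.~(\ref{E1}) at the end. After enlarging $C_2$,
\[
|\mathcal A[\phi_{n-1}]-\mathcal A[\phi_n]|\le C\big(\kappa^{-k_n}+C_2^{k_n}\kappa^{-2n}\big)\|Yu\|_2+CC_2^{k_n}s\ln(1/\nu).
\]
Choose $\omega$ so that $C_2^\omega\le\kappa$. The coefficients of $\|Yu\|_2$ then have a bounded sum, and $\sum_nC_2^{k_n}\le C\nu^{-1/2}$. Therefore
\begin{equation}\label{chain}
|\mathcal A[\phi_0]-\mathcal A[\phi_{\bar n}]|\le C\sqrt{\ep/\nu}+C\ep\,\nu^{-1/2}\ln(1/\nu)\to0 .
\end{equation}
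No logarithm multiplies the first term. The bumps $\phi_{\bar n}$ have radius of order one and form a precompact set in $L^1$, so $\mathcal A[\phi_{\bar n}]\to c$. Hence $\mathcal A[\phi_0]\to c$.

\medskip\noindent\emph{The entering particles.} In the flow box put $\xi=\sqrt\nu\,\hat\xi$. By Lemma 1(b), the functions $u$ are equicontinuous in $(\tau,\hat\xi)$. In the notation of Eq.~(\ref{resc}),
\[
\int|\hat Yu|^2\,d\tau\,d^2\hat\xi\le\|Yu\|_2^2\to0 .
\]
Any locally uniform limit is thus annihilated by $V(\tau,0)\cdot\nabla_{\hat\xi}$, then by $\partial_\tau$ through Eq.~(\ref{resc}), and then by their bracket. It is a constant. The bump $\phi_0$ stays in a bounded range of $\hat\xi$, so this constant is $c$. Hence, for each fixed $K$,
\begin{equation}\label{tube}
u\to c\quad\text{uniformly on }|\tau|\le b,\ |\xi|\le K\sqrt\nu .
\end{equation}

Let $\eta_1\le\frac14$ be the value of $\eta$ at which the homoclinic orbit crosses $\Sigma$. Since $\nu\le\sqrt\ep$, Lemma 2(a) applies with $R=\eta_1$. An entering particle with $v\ge\delta\sqrt\ep$ reaches this level with probability $1-o(1)$, in a time $o(1/\alpha)$, and with $\int(\eta+v^2)\,dt\le C$. Its transverse motion obeys
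\[
\mathcal LQ=4\eta xp_x+2\nu(v^2-p_x^2)\le2\eta Q+2\nu v^2 .
\]
So $Q\exp(-2\int\eta\,dt)-2\nu\int v^2dt$ is a supermartingale. Stop it on arrival, on escape, at the time $t_1$, or when $\int(\eta+v^2)\,dt$ exceeds the bound above. This gives $\mathbb EQ\le C(\ep+\nu)\le C\nu$ at the stopping time.

By Chebyshev's inequality and Eq.~(\ref{en}), the particle arrives in the set of Eq.~(\ref{tube}) with probability at least $1-C/K^2-o(1)$. Letting $\ep\to0$, and then $K\to\infty$ and $\delta\to0$, we get $\langle u\rangle_{\rm in}\to c$. This proves Eq.~(\ref{goal}) and the ``if'' part of Theorem 1.

\section{Failure of the law}

Finally we prove Theorem 3. Put $L=\ln(1/\ep)$. We show that in both cases a fraction $2\beta>0$ of the entering flux leaves again within a time $L+C$.

\medskip\noindent\emph{Weak noise, $\nu\le K\ep$.} Let $t_c=L/2$, and shift $\vartheta$ so that $\vartheta(t_c)=0$. Let $\delta$ be a small absolute constant. The event
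\[
|\vartheta(t)|\le\delta\sqrt\ep\,(1+|t-t_c|)\quad\text{for all }t\ge0
\]
has a probability bounded below in terms of $K$ and $\delta$. On this event consider the entering particles with $Q\le\delta^2\ep$. They carry the fraction $\delta^2/2$ of the flux.

As long as $Q\le\ep$, Eq.~(\ref{en}) gives
\[
v^2=\eta^2\big(1-\tfrac23\eta\big)+e,\qquad \ep\le e\le3\ep .
\]
So $v$ keeps its sign while $\eta\le\frac54$, and the travel time between the levels $\eta$ and $\frac54$ is $-\ln(\eta+\sqrt\ep)+O(1)$. For $\eta\ge\frac54$, Eq.~(\ref{force}) gives $\dot{\tilde v}\le-\frac14$, so the particle turns around in a bounded time. It therefore escapes by the time $L+C$, and meanwhile
\[
\eta+|p|+|\nabla U|\le Ce^{-|t-t_c|}.
\]

It remains to check that $Q\le\ep$ throughout. For $\tilde Q=3x^2+\tilde p_x^2$, Eq.~(\ref{eom}) gives
\[
\frac{d}{dt}\sqrt{\tilde Q}\le C\eta\sqrt{\tilde Q}+C|\vartheta|e^{-|t-t_c|}.
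\]
Also $|p_x-\tilde p_x|\le|\vartheta||p|\le C\delta\sqrt\ep$. Gronwall's inequality yields $Q\le C\delta^2\ep$, which is less than $\ep$ for small $\delta$.

\medskip\noindent\emph{Strong noise, $\nu\ge1/K$.} Take $\vartheta(0)=0$ and $t_2=\delta/\max(1,\nu)$. Since $\delta/K\le\nu t_2\le\delta$, the event that $|\vartheta-\pi|\le0.1$ on $[t_2/4,t_2]$ has a probability bounded below. Half of the entering flux has $v\ge\sqrt\ep$. Up to the time $t_2$ the force changes $\tilde p$ by at most $C\delta\sqrt\ep$. For small $\delta$, these particles therefore have $v\le1.5\sqrt\ep$ on $[0,t_2/4]$ and $v\le-0.8\sqrt\ep$ on $[t_2/4,t_2]$. They escape before $t_2$.

\medskip
In either case take $s=L^{-2}$. Then $\langle u\rangle_{\rm in}\ge2\beta-o(1)$. Since $|N'|$ is nonincreasing, Eq.~(\ref{bal}) gives
\[
(1-e^{-st})\,|N'(t)|\le\int_0^\infty se^{-st'}|N'(t')|\,dt'=s\int u\,d\mu\le\big(1-2\beta+o(1)\big)\alpha .
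\]
Thus $|N'|\le(1-\frac32\beta)\alpha$ for $t\ge L^3$, and $|N'|\le\alpha$ before. Integration proves Theorem 3.

If $\ep\ll\nu\ll1$ fails, one of the two cases holds along a subsequence. At $t=\beta/\alpha$ we then have $N(t)\ge1-\beta+\beta^2>e^{-\beta}+\beta^2/2$. This proves the ``only if'' part of Theorem 1.

\section{Conclusions}

We have proved the exponential law with rate $4\Delta E/3$ for the H\'enon-Heiles well under an energy-conserving noise, with no ergodic assumption, and we have found its exact range $\Delta E\ll\nu\ll1$. The random deflection $\sqrt\nu$ in one crossing of the well must be large compared with the width $\sqrt{\Delta E}$ of the openings, and small compared with one radian. With less noise, particles return along the homoclinic loop. With more, they are turned back at the opening.

For the unperturbed system Theorem 3 disproves Eq.~(\ref{law}), but we have not determined the law that replaces it on the time scale $1/\Delta E$. We also do not know whether the statement for all times in Theorem 2 holds without the extra logarithm.

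\begin{thebibliography}{99}
\bibitem{ZD} H. J. Zhao and M. L. Du, arXiv:nlin/0701028 (2007); see also Phys. Rev. E {\bf 76}, 027201 (2007).
\bibitem{BB} W. Bauer and G. F. Bertsch, Phys. Rev. Lett. {\bf 65}, 2213 (1990).
\bibitem{FLSS} D. S. Fern\'andez, \'A. G. L\'opez, J. M. Seoane and M. A. F. Sanju\'an, arXiv:2108.00186 (2021).
\bibitem{BBS} R. Barrio, F. Blesa and S. Serrano, Europhys. Lett. {\bf 82}, 10003 (2008).
\bibitem{EWW} G. S. Ezra, H. Waalkens and S. Wiggins, J. Chem. Phys. {\bf 130}, 164118 (2009).
\bibitem{SS} J. M. Seoane and M. A. F. Sanju\'an, Phys. Lett. A {\bf 372}, 110 (2008); A. R. Nieto, J. M. Seoane and M. A. F. Sanju\'an, arXiv:2105.05746 (2021).
\bibitem{AE} E. G. Altmann and A. Endler, Phys. Rev. Lett. {\bf 105}, 244102 (2010).
\bibitem{BL} J. Bedrossian and K. Liss, arXiv:2007.13297 (2020).
\bibitem{Kramers} H. A. Kramers, Physica {\bf 7}, 284 (1940).
\bibitem{Suss} H. Doss, Ann. Inst. H. Poincar\'e B {\bf 13}, 99 (1977); H. J. Sussmann, Ann. Probab. {\bf 6}, 19 (1978).
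\bibitem{Hor} L. H\"ormander, Acta Math. {\bf 119}, 147 (1967).
\bibitem{Kohn} J. J. Kohn, Proc. Sympos. Pure Math. {\bf 23}, 61 (1973).
\bibitem{Lerman} L. M. Lerman, Selecta Math. Soviet. {\bf 10}, 297 (1991).
\bibitem{MHO} A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations {\bf 4}, 95 (1992).
\bibitem{GR} C. Grotta Ragazzo, Comm. Pure Appl. Math. {\bf 50}, 105 (1997).
\bibitem{Moser} J. Moser, Comm. Pure Appl. Math. {\bf 11}, 257 (1958); H. R\"ussmann, Math. Ann. {\bf 154}, 285 (1964).
\bibitem{LL} L. D. Landau and E. M. Lifshitz, Quantum Mechanics, 3rd ed. (Pergamon, Oxford, 1977), Sec.~25, Problem 4.
\bibitem{FMB} S. N. Fedotkin, A. G. Magner and M. Brack, arXiv:0804.0118 (2008), Eq.~(35).
\bibitem{KH} A. Katok and B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems (Cambridge University Press, Cambridge, 1995), Chaps.~6 and 18.
\end{thebibliography}

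\end{document}
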